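\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{Comment on quantum key distribution with a reusable Bell state:\\
Optimal eavesdropping for every update operation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The protocol of [Phys. Rev. A \textbf{65}, 052331 (2002)] encrypts
$n$ key dits with one reusable Bell state. We show that Eve can
learn $n-2$ of them, which is optimal, without changing the final
state of Alice and Bob. When the Hadamard update is replaced by
an arbitrary unitary, we determine the exact asymptotic probability
with which the best coherent attack obtains the whole key
undetected. It is never below $1/d^2$. For almost every update it
equals $1/d^2$, and the protocol then yields a key with security
parameter at most $2/d+o(1)$.
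\end{abstract}

\maketitle

In Ref.~\cite{KB}, Karimipour \textit{et al}. extended the quantum
key distribution (QKD) protocol of Ref.~\cite{ZLG} to $d$-level
systems, and asked whether it is unconditionally secure. Gao
\textit{et al}.~\cite{GGWZ} found an error-free attack on the
odd-numbered key dits, to which it was replied that the
even-numbered ones are not exposed \cite{Reply}. Fahmi \cite{Fahmi}
obtained all the dits by splitting the Bell state into two, but his
attack escapes detection only with probability $1/d$. For $d=2$, a
change of the update operation was proposed as a repair
\cite{GQWZ}. Here we will show that Eve can have both the whole key
and zero risk. We then find the asymptotically optimal attack for
every choice of the update. To our knowledge, no bound valid for all
coherent attacks was known for these protocols.

We keep the symbols of Ref.~\cite{KB}. Dits are added modulo $d$,
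$\zeta=e^{2\pi i/d}$, $Z|j\rangle=\zeta^j|j\rangle$,
$R|j\rangle=|j+1\rangle$, and
$H=d^{-1/2}\sum_{j,k}\zeta^{jk}|j\rangle\langle k|$. Alice and Bob
start from
\begin{equation}
|\Psi_{00}\rangle=\frac{1}{\sqrt d}\sum_{j=0}^{d-1}|j,j\rangle_{a,b}.
\end{equation}
Each of the $n\geq3$ rounds opens with the update $U\otimes U^*$,
where $U$ is a public unitary ($U=H$ in Ref.~\cite{KB}). In round
$i$ Alice prepares a uniformly random $|q_i\rangle$, applies a right
shift controlled by $a$, and sends the qudit. Bob applies a left
shift controlled by $b$ and measures the qudit, with result $q_i'$.
After the last round, each position is put into a test set $T$
independently with probability $f$, where $0<f<1$. The dits in $T$
are compared over an authenticated public channel, and the run is
accepted if at most $\eta fn$ of them differ. Let $P_n(U)$ be the
supremum, over all attacks, of the probability that the run is
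accepted and Eve then guesses all of Alice's untested dits.

To state the main result, put $Z_k=U^{-k}ZU^k$ for every integer
$k$. Let $K$ be the closed group generated by the $Z_k$, and let $N$
be the closure of its commutator subgroup. Decompose $\mathbb C^d$
into inequivalent irreducible representations $\mu$ of $N$, with
dimensions $d_\mu$ and multiplicities $m_\mu$. We will prove that
there is an $\eta_0>0$, depending on $U$ and $f$, such that for
$0\leq\eta\leq\eta_0$,
\begin{equation}\label{main}
\lim_{n\to\infty}P_n(U)=\kappa(U):=\max_\mu\frac{m_\mu}{d\,d_\mu}
\geq\frac1{d^2}.
\end{equation}

Below, $\Av$ denotes an average, uniform unless it is over $T$, and
$|x|$ is the number of nonzero entries of a string $x$.
``Exponentially small'' means at most $e^{-cn}$ for large $n$, with
$c>0$ independent of the attack. For a matrix $M$ we write
$\kk{M}=(M\otimes I)|\Psi_{00}\rangle$, so that
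$(A\otimes B^*)\kk{M}=\kk{AMB^\dagger}$. The inner product of
$\kk{M}$ and $\kk{M'}$ is $\mathrm{Tr}(M^\dagger M')/d$. The
argument has five steps.

(i) For $U=H$, Eve learns $n-2$ dits and leaves no trace. Bob's
operations commute with everything that Alice and Eve do later, so
we may postpone them. Alice's operations alone produce
\begin{eqnarray}\label{cluster}
|C_q\rangle&=&d^{-(n+1)/2}\sum_{j_0,\dots,j_n}
\zeta^{j_0j_1+j_1j_2+\cdots+j_{n-1}j_n}\nonumber\\
&&\times|j_n\rangle_a|j_0\rangle_b|j_1+q_1,\dots,j_n+q_n\rangle .
\end{eqnarray}
Up to shifts, this is a linear qudit cluster state \cite{Zhou},
emitted sequentially as in Ref.~\cite{LR}. Its stabilizers are
\begin{equation}
S_k=Z^{(k-1)}R^{(k)}Z^{(k+1)},\qquad 2\leq k\leq n-1,
\end{equation}
where the superscripts label the sent qudits. In
Eq.~(\ref{cluster}), $R^{(k)}$ multiplies each amplitude by
$\zeta^{-j_{k-1}-j_{k+1}}$, and the two $Z$'s multiply it by
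$\zeta^{j_{k-1}+q_{k-1}+j_{k+1}+q_{k+1}}$. Hence
\begin{equation}\label{stab}
S_k|C_q\rangle=\zeta^{q_{k-1}+q_{k+1}}|C_q\rangle .
\end{equation}

Eve can measure all the $S_k$ without holding any qudit back. She
prepares ancillas $e_2,\dots,e_{n-1}$ in the state $H|0\rangle$.
When qudit $i$ passes, she applies to it, in this order, a $Z$
controlled by $e_{i-1}$, an $R$ controlled by $e_i$, and a $Z$
controlled by $e_{i+1}$. (Control value $c$ applies the $c$-th
power, and gates whose ancilla does not exist are omitted.) Gates on
different sent qudits commute, and on each qudit the ancillas act in
increasing order. Her circuit therefore equals a controlled $S_2$,
followed by a controlled $S_3$, and so on.

By Eq.~(\ref{stab}), $|C_q\rangle$ is unchanged and $e_k$ ends in
$H|q_{k-1}+q_{k+1}\rangle$. Eve reads it after round $k+1$, so she
stores only two qudits between rounds. Her results are
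\[
q_1+q_3,\quad q_2+q_4,\quad q_3+q_5,\quad\dots,\quad q_{n-2}+q_n .
\]
Bob receives every dit correctly and the pair ends exactly in
$|\Psi_{00}\rangle$. No test made after the last round, not even one
on the Bell state itself, can reveal her. One announced dit of each
parity gives her the whole key, so
\begin{equation}
P_n(H)\geq1-2(1-f)^{\lfloor n/2\rfloor}.
\end{equation}
She may also measure any subset of the $S_k$, starting and stopping
in rounds of either parity. This answers the objection of
Ref.~\cite{Reply}.

No attack learns more before the test. There are $d^2$ strings $x$
with $x_{k-1}+x_{k+1}=0$ for $2\leq k\leq n-1$. For such an $x$, put
$x_0=-x_2$ and substitute $j_i\to j_i-x_i$ in
$|C_{q+x}\rangle$. Up to a phase we get
\begin{equation}
|C_{q+x}\rangle=(R^{-x_n}Z^{-x_{n-1}})_a(R^{-x_0}Z^{-x_1})_b
|C_q\rangle .
\end{equation}
The sent qudits are thus in the same state for these $d^2$ keys, and
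two dits always remain hidden.

(ii) For an arbitrary $U$, Eve attains the value in
Eq.~(\ref{main}) without causing any error when she succeeds. We
first rewrite the protocol in the basis
$|\tilde s\rangle=H^*|s\rangle$, in which the controlled-right shift
is $\sum_sZ^s\otimes|\tilde s\rangle\langle\tilde s|$. For
$s\in\mathbb Z_d^n$ let
\begin{equation}
W_s=Z^{s_n}U\cdots Z^{s_1}U=U^nZ_n^{s_n}\cdots Z_1^{s_1}.
\end{equation}
Sending the string $q$ and receiving the string $q'$ are then
described, respectively, by
\begin{equation}\label{ops}
d^{-n/2}\sum_s\zeta^{q\cdot s}W_s\otimes|\tilde s\rangle,\quad
d^{-n/2}\sum_t\zeta^{-q'\cdot t}W_t^*\otimes\langle\tilde t|.
\end{equation}
On an undisturbed link, the outcome $q'=q+x$ has the Kraus operator
\begin{equation}
A_x=\Av_s\,\zeta^{-x\cdot s}\,W_s\otimes W_s^* .
\end{equation}

Take a $\mu$ attaining the maximum in Eq.~(\ref{main}). Since $N$ is
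normal in $K$, the elements of $K$ permute the isotypic components
of $N$, preserving dimensions and multiplicities. Let $V$ be the sum
of the $p$ components in the orbit of $\mu$. It has dimension
$D=pm_\mu d_\mu$. Being invariant under $Z$, it is spanned by basis
states $|j\rangle$ with $j$ in some set $J$.

Eve prepares $D^{-1/2}\sum_{j\in J}|j,j\rangle_{a',b'}$. In each
round she plays Bob's part with $b'$ and obtains a dit $y_i$. She
then plays Alice's part with $a'$ and sends $y_i$ to Bob.
Man-in-the-middle attacks with EPR pairs are familiar \cite{Kuhn},
and Refs.~\cite{Fahmi,Du} use the sent particles to split a shared
state. Here Eve makes no attempt to split it. We only regroup the
initial state as
\begin{equation}\label{swap}
\frac{1}{\sqrt{dD}}\sum_\alpha
\kk{M_\alpha}_{a,b'}\kk{M_\alpha^\dagger}_{a',b}\,,
\end{equation}
where $\{M_\alpha\}$ is any orthonormal basis of the matrices that
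vanish on $V^\perp$. This is immediate for the basis
$\sqrt d\,|i\rangle\langle j|$ with $j\in J$, and the sum does not
depend on the basis.

Let $\mathcal A$ be the space of operators on $V$ that commute with
$N$. By Schur's lemma it has dimension $pm_\mu^2$. The group $K$
acts on $\mathcal A$ by conjugation through the Abelian group $K/N$.
We may therefore choose the $M_\alpha$ to include a basis of
$\mathcal A$ whose members satisfy
\begin{equation}\label{eigen}
Z_kM_\alpha Z_k^\dagger=\zeta^{x^\alpha_k}M_\alpha
\quad\mbox{for all }k .
\end{equation}
For such a member, $A_x\kk{M_\alpha}$ equals
$\kk{U^nM_\alpha U^{-n}}$ if $x=(x_1^\alpha,\dots,x_n^\alpha)$, and
vanishes otherwise. The same holds for $M_\alpha^\dagger$ with
$-x^\alpha$. So the errors on the two links cancel.

The other terms of Eq.~(\ref{swap}) cannot interfere with these,
because conjugation by any $W_s$ maps $\mathcal A$ onto
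$U^n\mathcal AU^{-n}$ and preserves orthogonality. Consequently, with
probability at least
\begin{equation}
\frac{\dim\mathcal A}{dD}=\frac{m_\mu}{d\,d_\mu}=\kappa ,
\end{equation}
we have $q'=q$ and $y=q+x^\alpha$ for some $\alpha$.

It remains for Eve to identify $x^\alpha$. At most $d^2$ two-sided
sequences occur in Eq.~(\ref{eigen}) for nonzero $d\times d$
matrices, since different sequences belong to orthogonal matrices.
Conjugation by $U$ shifts such a sequence by one place, so each has
period at most $d^2$. Two different ones therefore disagree in at
least $\lfloor n/d^4\rfloor$ rounds, and announcing any of these
rounds separates them. Thus, for every $\eta\geq0$,
\begin{equation}\label{lower}
P_n(U)\geq\kappa\left[1-d^2(1-f)^{\lfloor n/d^4\rfloor}\right].
\end{equation}

If the update varies from round to round according to a public
schedule, Eve takes $V=\mathbb C^d$. The single term $M_\alpha=I$
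still gives $y=q'=q$ with probability at least $1/d^2$.

(iii) We now turn to upper bounds, and first put an arbitrary attack
into a convenient form. After purification it is an isometry
$|\tilde s\rangle\mapsto\sum_t|\tilde t\rangle|e_{s,t}\rangle$ on the
$n$ sent qudits. This even allows Eve to collect all of them before
forwarding any. Put $q'=q+\delta$ and $s=t+u$ in Eq.~(\ref{ops}).
The unnormalized final state of $a$, $b$ and Eve is
$\sum_u\zeta^{q\cdot u}|\omega_{u,\delta}\rangle$, where
\begin{equation}\label{omega}
|\omega_{u,\delta}\rangle=\Av_t\,\zeta^{-\delta\cdot t}
\kk{W_{t+u}W_t^\dagger}|e_{t+u,t}\rangle .
\end{equation}
Let $\pi_u=\Av_t\|e_{t+u,t}\|^2$. Then $\sum_u\pi_u=1$, and
$\sum_\delta\|\omega_{u,\delta}\|^2=\pi_u$ by Parseval's identity.

Fix $0<\rho<1/4$, put $r=\lfloor\rho n\rfloor$, and let
$\eta\leq\rho/2$. By the Chernoff bound, a run with $|\delta|>r$ is
accepted with probability at most $e^{-\rho fn/8}$. In the remaining
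runs we hand $\delta$, $a$ and $b$ to Eve, which can only help her.
She then holds
\begin{equation}
|\Omega_q\rangle=\sum_u\zeta^{q\cdot u}|\omega_u\rangle,\quad
|\omega_u\rangle=\sum_{|\delta|\leq r}|\delta\rangle
|\omega_{u,\delta}\rangle .
\end{equation}

Let $z$ be Alice's untested string and $m=n-|T|$ its length. Suppose
that after the test Eve outputs a list of at most $\Lambda$
candidates for $z$, where $\Lambda$ may depend on $T$. Let $F_z$ be
her measurement operator for the event that the list contains $z$.
It may depend on the announcements, and it satisfies $0\leq F_z\leq
I$ and $\sum_zF_z\leq\Lambda I$.

Take any set $B\subset\mathbb Z_d^n$, and let $B_T$ consist of the
restrictions of its members to the untested positions. With $T$ and
Alice's tested dits fixed, the terms of $|\Omega_q\rangle$ with
$u\in B$ add up to
$\sum_{\beta\in B_T}\zeta^{z\cdot\beta}|\chi_\beta\rangle$, where
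the $\chi_\beta$ do not depend on $z$. By the Cauchy--Schwarz
inequality, the expectation of $F_z$ in this vector is at most
$|B_T|\sum_\beta\langle\chi_\beta|F_z|\chi_\beta\rangle$. Moreover,
the average of $\sum_\beta\|\chi_\beta\|^2$ over the tested dits is
$\sum_{u\in B}\|\omega_u\|^2\leq1$. Averaged over $q$, this part of
the state thus contributes at most
\begin{equation}\label{small}
\Lambda|B_T|\,d^{-m}.
\end{equation}
The other part has mean squared norm
$\sum_{u\notin B}\|\omega_u\|^2$. By the triangle inequality, the
probability that the run is accepted and $z$ is on the list is at
most
\begin{equation}\label{guess}
\Bigg[\sqrt{\Av_T\frac{\Lambda|B_T|}{d^m}}
+\sqrt{\sum_{u\notin B}\|\omega_u\|^2}\Bigg]^2+e^{-\rho fn/8}.
\end{equation}

(iv) Next we show that $\|\omega_u\|^2$ is at most about
$\kappa\pi_u$ for nearly all $u$, which will complete the proof of
Eq.~(\ref{main}). Equip the operators on $a,b$ with the
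Hilbert--Schmidt norm. Let $\mathcal P$ be the Haar average of
conjugation over the compact group
\begin{equation}
\Gamma=\{g\otimes h^*:\ g,h\in K,\ gh^{-1}\in N\}.
\end{equation}
It is the orthogonal projection onto the operators commuting with
$\Gamma$. For $\Psi=|\Psi_{00}\rangle\langle\Psi_{00}|$ we have
\begin{equation}
\mathcal P\Psi=\int_N\kk{\nu}\bb{\nu}\,d\nu .
\end{equation}
By Schur's orthogonality relations the nonzero eigenvalues of this
operator are $m_\mu/(d\,d_\mu)$. Its operator norm is therefore
$\kappa$.

For single dits $u,\delta,t$, put
$G_{u,t}=Z^{t+u}U\otimes(Z^tU)^*$ and
\begin{equation}
\mathcal T_{u,\delta}Y=\Av_t\,\zeta^{-\delta t}
G_{u,t}YG_{u,t}^\dagger .
\end{equation}
These maps have norm at most $1$. Each $G_{u,t}$ normalizes
$\Gamma$, because $U$ normalizes $K$ and $N$, and $K/N$ is Abelian.
Hence conjugation by $G_{u,t}$ commutes with $\mathcal P$, and so
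does $\mathcal T_{u,\delta}$. For a word $w=(w_1,\dots,w_L)$ of
dits, let $\mathcal T_w=\mathcal T_{w_L,0}\cdots\mathcal T_{w_1,0}$.
We call $w$ \textit{contracting} if $\mathcal T_w$ has norm less
than $1$ on $\ker\mathcal P$.

Suppose that the string $u$ contains $g$ disjoint blocks, each a
contracting word with norm at most $\lambda$, where $0<\lambda<1$.
We claim that
\begin{equation}\label{bound}
\|\omega_u\|^2\leq\left[\kappa+v(2r)\lambda^{g-2r}\right]\pi_u ,
\end{equation}
where $v(l)$ is the number of strings with at most $l$ nonzero
entries.

To see this, consider vector-valued functions of
$t\in\mathbb Z_d^n$ with the mean-square norm. Let $\Pi$ project
onto the Fourier modes $\zeta^{\delta\cdot t}$ with
$|\delta|\leq r$, and let $\mathcal J$ be the isometry
$e(t)\mapsto\kk{W_{t+u}W_t^\dagger}\otimes e(t)$. By
Eq.~(\ref{omega}),
\begin{equation}
\|\omega_u\|^2\leq\|\Pi\mathcal J\|^2\pi_u=\|\Pi Q\Pi\|\,\pi_u .
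\end{equation}
Here $Q=\mathcal J\mathcal J^\dagger$ is multiplication by
\[
Q(t)=(W_{t+u}\otimes W_t^*)\,\Psi\,(W_{t+u}\otimes W_t^*)^\dagger .
\]
For each $t$, the part $\mathcal PQ(t)$ is unitarily equivalent to
$\mathcal P\Psi$, so it contributes at most $\kappa$. The remainder
$(1-\mathcal P)Q(t)$ has Fourier coefficients
\begin{equation}
\mathcal T_{u_n,\delta_n}\cdots\mathcal T_{u_1,\delta_1}
(1-\mathcal P)\Psi .
\end{equation}
Only those with $|\delta|\leq2r$ survive between the two $\Pi$'s.
Such a $\delta$ vanishes on at least $g-2r$ of the blocks, so the
coefficient has Hilbert--Schmidt norm, and hence operator norm, at
most $\lambda^{g-2r}$. Summing over $\delta$ gives
Eq.~(\ref{bound}).

We must still show that a contracting word exists. We use the
convexity argument familiar from random walks on compact groups
\cite{KI}. Let $\mathcal S(w)$ be the set of $Y\in\ker\mathcal P$
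whose norm is preserved by $\mathcal T_w$. It is a subspace, namely
the fixed space of $\mathcal T_w^\dagger\mathcal T_w$ in
$\ker\mathcal P$, and it is zero exactly when $w$ is contracting.
Now $\mathcal T_wY$ is the average, over $t\in\mathbb Z_d^L$, of the
conjugates of $Y$ by $W_{t+w}\otimes W_t^*$. Its norm is preserved
only if all these conjugates coincide. Comparing $t=0$ with the
$k$-th unit vector, we find that every $Y\in\mathcal S(w)$ commutes
with
\begin{equation}\label{comm}
g_k^{-1}Z_kg_k\otimes Z_k^*,\qquad
g_k=Z_{k-1}^{w_{k-1}}\cdots Z_1^{w_1},
\end{equation}
for $1\leq k\leq L$, where $g_1=I$.

Suppose that $Y$ lies in $\mathcal S(w)$ for all words $w$. The zero
words show that it commutes with $Z_k\otimes Z_k^*$ for $k\geq1$.
The words with a single $1$ in place $j$ show that it commutes with
$Z_j^{-1}Z_kZ_j\otimes Z_k^*$ for $k>j\geq1$. By compactness, every
integer power of $U$ is a limit of arbitrarily high powers, so both
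statements extend to all integers $k$ and $j$. Thus, for all
$h\in K$, $Y$ commutes with $h\otimes h^*$ and with
$Z_j^{-1}hZ_jh^{-1}\otimes I$.

The elements $h\in K$ for which $Y$ commutes with $h\otimes I$
therefore form a closed normal subgroup, modulo which every $Z_j$ is
central. This subgroup contains $N$. So $Y$ commutes with $\Gamma$,
and $Y=\mathcal PY=0$.

Now choose $w$ with $\dim\mathcal S(w)$ minimal. If $\mathcal S(w)$
contained some $Y\neq0$, then by what we just proved some word $w'$
would reduce the norm of $\mathcal T_wY$. Appending $w'$ to $w$
would give a strictly smaller subspace. Hence $w$ is contracting.

Fix this $w$, of length $L$, and its constant $\lambda$. Cut the
rounds into $\lfloor n/L\rfloor$ consecutive blocks, and put
\[
\gamma=\frac1{2L}\left(\frac{1-f}{d}\right)^L .
\]
Let $B$ consist of the strings in which fewer than $\gamma n$ blocks
equal $w$. For random $T$ and a uniformly random string, each block
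is independently both untested and equal to $w$ with probability
$2L\gamma$. The quantity $\Av_T|B_T|d^{-m}$ is at most the
probability that fewer than $\gamma n$ blocks have this property,
which is exponentially small by the Chernoff bound.

For $u\notin B$ we apply Eq.~(\ref{bound}) with $g\geq\gamma n$. We
have $v(2r)\leq[e^{h_2(2\rho)}d^{2\rho}]^n$, where $h_2$ is the
binary entropy in nats. So $v(2r)\lambda^{g-2r}$ is exponentially
small once $\rho$ is small enough. Taking $\Lambda=1$ in
Eq.~(\ref{guess}) shows that $P_n(U)$ exceeds $\kappa$ by at most an
exponentially small amount. Together with Eq.~(\ref{lower}), this
proves Eq.~(\ref{main}) with $\eta_0=\rho/2$.

(v) Finally, for almost every $U$, learning any fixed fraction of
the key is as risky for Eve as learning all of it. We assume two
conditions.

(a) The powers of $U$ are dense in the torus of unitaries that are
diagonal in an eigenbasis $\{|v_j\rangle\}$ of $U$, and no matrix
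element of $Z$ in this basis vanishes.

(b) For $c=1,\dots,d-1$,
\[
|\mathrm{Tr}(Z_{-1}^\dagger Z^{-c}Z_1Z^c)|\neq
|\mathrm{Tr}(Z_{-1}^\dagger Z_1)| .
\]

Condition (a) holds for Haar-almost every $U$, since the eigenphases
and $2\pi$ are almost surely rationally independent and the
eigenbasis is uniformly distributed. In (b) the squares of both
sides are real-analytic in $U$, so one example suffices to give the
same conclusion. Let $U$ act on $|0\rangle,|1\rangle$ as the real
reflection with first row $(\cos\frac\pi8,\sin\frac\pi8)$, and as
the identity elsewhere. Then $Z_{-1}=Z_1$, and the right side is
$d$. The entries $(0,0)$ and $(0,1)$ of $Z_1$ are nonzero, and
conjugation by $Z^c$ fixes the first but changes the second. So
$Z^{-c}Z_1Z^c$ is not proportional to $Z_1$, and the left side is
less than $d$.

Condition (a) implies $K\supset SU(d)$. Indeed, the torus normalizes
$K$. With $E=|v_1\rangle\langle v_1|$, the curve
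$Z^\dagger e^{-i\tau E}Ze^{i\tau E}$ lies in $K$, and its tangent
$i(E-Z^\dagger EZ)$ has no vanishing off-diagonal element in the
eigenbasis. The complexified Lie algebra of $K$ is invariant under
the torus, so it contains every $|v_j\rangle\langle v_k|$ with
$j\neq k$. These generate all traceless matrices. In particular
$N=SU(d)$ and $\kappa=1/d^2$.

We claim that for some $L\geq2$, \textit{every} word of length $L$
with $w_2\neq0$ is contracting. Otherwise K\H{o}nig's lemma gives an
infinite word with $w_2\neq0$ and no contracting prefix. The
subspaces $\mathcal S$ of its prefixes are nested, so they share
some $Y\neq0$, and Eq.~(\ref{comm}) applies for all $k\geq1$.

Let $G$ be the closed subgroup of $PU(d)\times PU(d)$ generated by
the pairs $(g_k^{-1}Z_kg_k,Z_k)$. By induction on $l$, the first
components with $k\leq l$ generate the same group as
$Z_1,\dots,Z_l$. Hence $G$ projects onto both factors. Since $PU(d)$
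is simple, Goursat's lemma leaves two cases.

If $G$ is the whole product, then $Y$ is a multiple of the identity,
which is impossible for a nonzero element of $\ker\mathcal P$.
Otherwise $G$ is the graph of a continuous automorphism. Every such
automorphism is a unitary conjugation, possibly combined with
complex conjugation, and so preserves the modulus of the trace.
Applying it to $Z_1^\dagger Z_3$ gives
\[
|\mathrm{Tr}(Z_1^\dagger Z_2^{-w_2}Z_3Z_2^{w_2})|=
|\mathrm{Tr}(Z_1^\dagger Z_3)| .
\]
After conjugation by $U^2$ this contradicts (b), and the claim
follows.

Given $\varepsilon>0$, now take $B=\{u:|u|<\gamma n\}$, with a new
$\gamma>0$ so small that $|B|\leq d^{\varepsilon n/4}$. Choosing
blocks greedily from the left, we find in each $u\notin B$ at least
$\gamma n/L-1$ disjoint blocks of length $L$ with nonzero second
entry. There are finitely many such words, so they have a common
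$\lambda<1$. For small enough $\rho$, Eq.~(\ref{bound}) gives
\begin{equation}\label{generic}
\sum_{u\notin B}\|\omega_u\|^2\leq\frac1{d^2}+o(1).
\end{equation}
Put $\Lambda=d^{m-\varepsilon n}$ in Eq.~(\ref{guess}). The
probability that Eve is accepted and confines $z$ to a list of this
size is then at most $1/d^2+o(1)$. This covers, for example, guessing
any $\varepsilon n$ untested dits of her choice.

The same estimates yield a secret key. Decrease $\rho$, if necessary,
so that $v(r)\leq d^{\varepsilon n/8}$. After acceptance Alice
publishes a two-universal hash of $z$ of length
$\lceil\varepsilon n/4\rceil$ dits. Bob searches within distance $r$
of his string, and the probability of accepting but not recovering
$z$ is exponentially small. They then hash $z$ to
$\ell=\lfloor(m-\varepsilon n)\log_2d\rfloor$ bits (no key is output
if $\ell\leq0$). As usual, the security parameter $\Delta$ is the
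trace distance, weighted by the acceptance probability, from a
uniform key independent of Eve and the public data. We use the
leftover hash lemma \cite{Renner,KRS}: if, in a subnormalized state,
$z$ can be guessed with probability at most $P$, then two-universal
hashing to $\ell$ bits gives $\Delta\leq\frac12\sqrt{2^\ell P}$.

Fix $T$. Apart from runs with $|\delta|>r$, whose average weight is
exponentially small, the accepted state is obtained by measuring $q$
in $d^{-n/2}\sum_q|q\rangle|\Omega_q\rangle$, with $\delta$
restricted to accepted values. This restriction only decreases the
norms above. By Eq.~(\ref{generic}), deleting the terms with
$u\notin B$ changes the vector by at most $1/d+o(1)$ in norm. Both
vectors have norm at most $1$, so the states differ by at most this
much in trace distance.

For the remaining terms, Eq.~(\ref{small}) with $\Lambda=1$ gives
$P\leq d^{-m+\varepsilon n/2+1}$, after allowing for the published
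hash. Their $\Delta$ is therefore exponentially small. The deletion
is counted once in the real state and once in the ideal state, so
\begin{equation}
\Delta\leq\frac2d+o(1).
\end{equation}
On the other hand, for any public updates, the attack in step (ii)
forces $\Delta\geq1/d^2-o(1)$ whenever $\ell\to\infty$.

The results of the five steps can be collected as follows:
\begin{description}
\item[\quad 1.] For $U=H$, Eve learns $n-2$ dits with certainty and
leaves the final state of Alice and Bob unchanged. No attack learns
more before the test, and the test supplies the rest.
\item[\quad 2.] For every $U$ and all small enough $\eta$, the
optimal probability of obtaining the whole key undetected tends to
$\kappa(U)$. It is attained with one entangled pair and without
holding back any qudit.
\item[\quad 3.] For almost every $U$, every $\varepsilon>0$ and all
small enough $\eta$, the protocol gives $1-f-\varepsilon$ key dits
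per round with security parameter at most $2/d+o(1)$ against
coherent attacks. No public update achieves less than $1/d^2$
asymptotically.
\end{description}

From Eq.~(\ref{main}), $\kappa=1$ exactly when the $Z_k$ commute up
to phases, and $\kappa=1/d^2$ exactly when $N$ is irreducible. For
qubits the only values are $1$, $1/2$ and $1/4$. If $U$ is the real
rotation through $\theta$, then $Z_k=ZU^{2k}$ and $N$ is the closed
group generated by $U^4$. So $\kappa=1$ when $\theta$ is a multiple
of $\pi/4$, and $\kappa=1/2$ for all other angles, including the one
recommended in Ref.~\cite{GQWZ}. Fahmi \cite{Fahmi} stated that his
attack, which succeeds with probability $1/2$ for qubits, can be
adapted to any angle. We see that this value is optimal except at
multiples of $\pi/4$, where Eve can succeed almost surely.

The scope of these results should be noted. The tolerance $\eta_0$
and the rates of convergence are positive, but we have not estimated
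them. Item 3 is useful only for large $d$, and we leave open the gap
between $1/d^2$ and $2/d$. Items 2 and 3 concern the test by
comparison of dits. They do not cover variants in which Alice
announces her operation only after the qudit has arrived.

In conclusion, the protocol of Ref.~\cite{KB} exposes its whole key
to an attack that leaves no trace. A generic update reduces Eve's
chance to $1/d^2$, but no public update and no amount of testing of
the dits reduces it further. The attainable security is thus set by
the dimension of the reused Bell state.

\end{document}
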